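\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Hm}{\mathcal H}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\YM}{YM}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Energy and boundedness]{Yang-Mills energy and boundedness for holomorphic bundles over general complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 32G13, 53C07; Secondary: 32L05}
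\keywords{Yang-Mills energy, bounded family, Gauduchon metric, Uhlenbeck compactness, Birkhoff factorization}

\begin{abstract}
On an arbitrary compact complex manifold, we prove that a set of holomorphic vector bundles of fixed rank lies in a relatively compact analytic family if and only if the bundles carry Hermitian metrics with uniformly $L^2$ bounded curvature. No K\"ahler, stability or Chern class condition is imposed. In particular, only finitely many smooth bundles of given rank admit integrable connections below a given energy. As an application, we answer the question of whether Bott-Chern classes bound semistable sheaves for Gauduchon metrics. They do on every compact complex surface. They do for vector bundles when the metric is tamed by a $\partial\db$-closed form. They fail to do so in general in every dimension at least three.
\end{abstract}

\maketitle
\tableofcontents

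\section{Introduction}

\subsection{Bounded sets of bundles}
Let $X$ be a compact connected complex manifold of dimension $n\geq 2$, let $\omega$ be the fundamental form of a Hermitian metric, and set $\Omega=\omega^{n-2}/(n-2)!$. Neither form is assumed closed. If $E$ is a holomorphic vector bundle with a Hermitian metric $h$, the curvature of the Chern connection satisfies
\begin{equation}\label{eqn:cw}
|F_h|^2\,dV=|\Lambda F_h|^2\,dV+\tr(F_h\wedge F_h)\wedge\Omega .
\end{equation}
We define the \emph{energy} of $E$ by
$$
\YM(E)=\inf_h\int_X|F_h|^2\,dV .
$$
Another choice of $\omega$ changes this by a bounded factor.

A set of isomorphism classes of coherent sheaves on $X$ is \emph{bounded} if there are a complex space $S$, a compact set $K\subset S$ and a coherent sheaf $\E$ on $X\times S$ such that every member is a fiber $\E_t$ with $t\in K$ (see \cite{Toma,PT}). This is the finiteness property on which the construction of moduli spaces rests.

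On projective manifolds, semistable sheaves with fixed Chern classes are bounded \cite{Maruyama,Langer}, also for real polarizations \cite{GT}. For K\"ahler manifolds we refer to the survey \cite[Sec.\ 4.4]{PT}, and to \cite{Zhou} for recent work on surfaces. Toma \cite{Toma} has extended Grothendieck's boundedness criterion to the analytic category. It applies to sheaves already known to be quotients of a bounded family.

Our subject is the non-K\"ahler case, where the correct statement has itself been unclear. Pavel and Toma \cite[Rem.\ 4.2]{PT} point out that topological Chern classes do not even bound line bundles on a surface of class VII. As a possible remedy they suggest fixing $c_1$ in Bott-Chern cohomology. For analytic cycles there is a criterion valid on every compact complex manifold: by Bishop's theorem \cite{Bishop}, a set of cycles is relatively compact exactly when the volumes are bounded. The goal of this paper is to prove the corresponding theorem for vector bundles.

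The starting point is an observation of Chen and Wentworth \cite{CW}. When $\Omega$ is not closed, the last term in \eqref{eqn:cw} is no longer topological. But derivatives of $\Omega$ enter the analysis only through lower order terms, so monotonicity and Uhlenbeck compactness survive. They use this to compactify the spaces $M_{HYM,c}$ of Hermitian-Yang-Mills connections with $\|F\|_{L^2}\leq c$ on any Hermitian manifold. In the projective case they then invoke algebraic boundedness to study the result. We go in the other direction, and derive boundedness from compactness.

\subsection{Main results}

\begin{thm}\label{thm:main}
Let $\mathscr S$ be a set of isomorphism classes of holomorphic vector bundles of rank $r$ on a compact complex manifold $X$. Then $\mathscr S$ is bounded if and only if $\sup_{E\in\mathscr S}\YM(E)<\infty$.
\end{thm}

In particular, the bundles in $M_{HYM,c}$ form a bounded set for every Hermitian metric. We also obtain the following.

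\begin{cor}\label{cor:finite}
Fix $r$ and $c$, and let $E$ range over the holomorphic bundles on $X$ of rank $r$ with $\YM(E)\leq c$. Then:
\begin{enumerate}
\item only finitely many smooth bundles occur;
\item the dimensions $h^q(X,E)$ are bounded;
\item for each holomorphic map $f:Y\to X$ from a compact complex manifold of dimension at least two, $\YM(f^*E)$ is bounded.
\end{enumerate}
\end{cor}

\begin{rmk}
\begin{itemize}
\item Integrability is essential in (1) when $r\geq n\geq3$. Grafting a bundle on $S^{2n}$ into a ball of radius $\lambda$ changes $c_n$ at an energy cost $O(\lambda^{2n-4})$.
\item The theorem is global. On a ball in $\C^3$, Li \cite{Li} has found Hermitian-Yang-Mills connections of bounded energy with arbitrarily many essential singularities.
\end{itemize}
\end{rmk}

Now let $\omega$ be Gauduchon. We call it \emph{tamed} by a real $(n-2,n-2)$-form $\Omega_0$ if $\partial\db\Omega_0=0$ and $\alpha\wedge\alpha\wedge\Omega_0<0$ for every nonzero real $\omega$-primitive $(1,1)$-covector $\alpha$. Every Gauduchon metric on a surface is tamed by $\Omega_0=1$. Other examples are the balanced metrics of Hodge-Riemann type in \cite{CW}, and the Gauduchon metrics conformal to an astheno-K\"ahler metric (on a threefold, to a pluriclosed metric).

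\begin{thm}\label{thm:semistable}
\begin{enumerate}
\item If $\omega$ is tamed by $\Omega_0$, the semistable bundles $E$ of rank $r$ with $|\deg_\omega E|\leq c$ and $\int_X\ch_2(E)\wedge\Omega_0\geq-c$ form a bounded set.
\item On every compact complex surface with a Gauduchon metric, the semistable torsion free sheaves with fixed rank, degree and $\ch_2$ form a bounded set.
\item For every $n\geq3$ there is a compact balanced $n$-fold with an unbounded set of stable rank two bundles, all with trivial determinant and with vanishing integral and Bott-Chern Chern classes.
\end{enumerate}
\end{thm}

Thus the remedy proposed in \cite{PT} always works for surfaces, and does not work in general in any higher dimension. We note that our bounds are not effective, and that for $n\geq3$ we treat only locally free sheaves.

Here is the plan. In Section \ref{sec:compact} we use the idea of \cite{CW} twice, along the heat flow and in a monotonicity formula, to make bundles of bounded energy converge off a set of real codimension four. Deformations of the limit on the complement of this set can form an infinite dimensional space, so Kuranishi theory does not finish the proof. Instead, in Section \ref{sec:birkhoff} we describe the bundles by meromorphic cocycles whose poles are controlled by the energy. Section \ref{sec:finite} contains the main new tool, a finiteness theorem for such meromorphic data. Theorems \ref{thm:main} and \ref{thm:semistable} are proved in Sections \ref{sec:proof} and \ref{sec:semistable}.

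Several ingredients are classical. The relation between instanton charge, Birkhoff factorization and jumping lines comes from \cite{Atiyah,Hurtubise}, and meromorphic dependence of the factors from \cite{Malgrange}. The use of compact restriction operators goes back to Cartan-Serre and Douady \cite{Douady}.

\section{Compactness for bundles of bounded energy}\label{sec:compact}

\subsection{Conventions}
A \emph{sequence} is a family indexed by a set with a fixed ultrafilter. Limits are taken along the ultrafilter. Assertions about the $i$-th term are meant for \emph{almost all} $i$, that is, on a member of the ultrafilter. Every sequence in a compact space then converges, and a bounded sequence of integers is constant. This replaces the passage to subsequences, and in Section \ref{sec:proof} it lets us pass from sequences to sets. When $f_i$ converges locally uniformly on an open set, we only require each compact subset to lie in the domain of almost all $f_i$.

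A closed subset of a complex $d$-fold is \emph{thin} if its Hausdorff measure $\Hm^{2d-1}$ vanishes. A thin set does not disconnect. In local coordinates, every point is the center of arbitrarily small circles in complex lines which miss it \cite{Shiffman}. By Cauchy's formula, holomorphic functions which converge locally uniformly off a thin set therefore converge everywhere.

\subsection{The heat flow}

\begin{lem}\label{lem:flow}
Suppose that $\int_X\tr(F_h\wedge F_h)\wedge\Omega\leq c$, and that $|\Lambda F_h|\leq\psi$ for a smooth function $\psi$ with $\|\psi\|_{W^{-1,2}}\leq c$. Then $E$ has a metric $H$ with
$$\|F_H\|_{L^2}+\|\Lambda F_H\|_{L^\infty}\leq C(X,\omega,c).$$
\end{lem}

\begin{proof}
Solve $H^{-1}\dot H=-K$ with $K=i\Lambda F_H$ and $H_0=h$. On any compact Hermitian manifold the solution exists for all $t\geq0$, and $|K|$ is a subsolution of $\partial_t-i\Lambda\partial\db$ \cite{Donaldson,Zhang}. Compare $|K|$ with the solution of the linear equation with initial value $\psi$. Linear parabolic estimates give
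$$\int_0^1\|K_t\|_{L^2}^2\,dt+\|K_1\|_{L^\infty}^2\leq Cc^2 .$$
Let $q(t)=\int_X\tr(F\wedge F)\wedge\Omega$. Since $\dot F=-\db\partial_HK$, the Bianchi identity and \eqref{eqn:cw} give
$$
\dot q=-2\int_X\tr(KF)\wedge\db\partial\Omega\leq C\|F\|_{L^2}^2=C\big(q+\|K\|_{L^2}^2\big).
$$
By Gronwall's inequality $q(1)$ is bounded above, and we take $H=H_1$.
\end{proof}

\subsection{Monotonicity and $\epsilon$-regularity}
Here $F$ is the curvature of a Chern connection with $|\Lambda F|\leq c$, and constants depend on $X$, $\omega$, $c$ and the rank. Put
$$\Theta(x,\rho)=\rho^{4-2n}\int_{B_\rho(x)}(1+|F|^2).$$
The next two lemmas adapt \cite[Sec.\ 2]{CW} to connections which satisfy this bound in place of an equation. In the K\"ahler case they are due to Uhlenbeck (see \cite{UY}).

\begin{lem}\label{lem:mono}
There are $\rho_0$ and $C$ such that $\Theta(x,s)\leq C\,\Theta(x,\rho)$ for $s\leq\rho\leq\rho_0$.
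\end{lem}

\begin{proof}
Take holomorphic coordinates centered at $x$ in which $\omega(x)$ is the Euclidean form $\omega_e$. We use Euclidean balls and norms, and write $\Omega_e$, $\Lambda_e$ for the Euclidean objects. At radius $\rho$ we have $|\Lambda_eF|^2\leq C+C\rho^2|F|^2$.

Let $I(\rho)=\int_{B_\rho}\tr(F\wedge F)\wedge\Omega_e$. The form $\tr(F\wedge F)$ is closed, and $d\,\iota_{\rho\partial_\rho}\Omega_e=(2n-4)\Omega_e$. So Stokes' theorem gives
$$
\rho I'-(2n-4)I=2\rho\int_{\partial B_\rho}*\big(\tr(d\rho\wedge\iota_{\partial_\rho}F\wedge F)\wedge\Omega_e\big).
$$
Since $F\wedge\Omega_e=-*F+(\Lambda_eF)*\omega_e$, the integrand is at least
$$|\iota_{\partial_\rho}F|^2-C|\iota_{\partial_\rho}F|\,|\Lambda_eF|\geq-C'|\Lambda_eF|^2.$$
Set $J=I+C_1\rho^{2n}$ with $C_1$ large. By \eqref{eqn:cw}, $J'$ is comparable to $\int_{\partial B_\rho}(1+|F|^2)$ for small $\rho$. We obtain $\rho J'-(2n-4)J\geq-C\rho^3J'$. Hence $e^{C\rho^2}\rho^{4-2n}J$ is increasing, for a larger $C$.
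\end{proof}

Fix an exponent $p>2n$.

\begin{lem}\label{lem:eps}
There is $\epsilon_0>0$ such that if $\rho\leq\rho_0$ and $\Theta(x,\rho)\leq\epsilon_0$, then $\|F\|_{L^p(B_{\rho/2}(x))}\leq C\rho^{2n/p-2}$.
\end{lem}

\begin{proof}
Let $\nu(y,s)=s^{2-2n/p}\|F\|_{L^p(B_s(y))}$. We claim that for a small constant $\kappa$,
\begin{equation}\label{eqn:improve}
\nu(y,s)\leq\kappa\quad\Longrightarrow\quad\nu(y,s/2)\leq C\,\Theta(y,s)^{1/2}.
\end{equation}
Rescale $B_s(y)$ to unit size. Uhlenbeck's Coulomb gauge \cite{Uhlenbeck} gives a connection form $A$ with $\|A\|_{L^\infty}\leq C\|A\|_{W^{1,p}}\leq C\kappa$ and $\|A\|_{W^{1,2}}\leq C\|F\|_{L^2}$. The conditions $d^*A=0$, $F^{0,2}=0$ and $|\Lambda F|\leq cs^2$ give
$$|\db A^{0,1}|+|\db^*A^{0,1}|\leq C(|A|+s^2).$$
Interior elliptic estimates bound $\|A\|_{W^{1,p}(B_{1/2})}$ by $C(\|A\|_{L^2}+s^2)$. This proves \eqref{eqn:improve}.

Let $d(y)$ be the distance from $y\in B_{3\rho/4}(x)$ to the boundary of that ball. For $0\leq\theta\leq1/10$ put $m(\theta)=\sup_y\nu(y,\theta d(y))$. This function is continuous, and $m(0)=0$. Each ball $B_{\theta d(y)}(y)$ is covered by a bounded number of balls $B_{\theta d(y')/2}(y')$. So by \eqref{eqn:improve} and Lemma \ref{lem:mono}, $m(\theta)\leq\kappa$ implies $m(\theta)\leq C\epsilon_0^{1/2}<\kappa$. Hence $m(1/10)\leq\kappa$.
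\end{proof}

\begin{prop}\label{prop:compact}
Let $E_i$ be a sequence of rank $r$ bundles with $\YM(E_i)\leq c$. There are metrics $H_i$ with $\|F_{H_i}\|_{L^2}$ bounded, and a closed set $\Sigma$ with $\Hm^{2n-4}(\Sigma)<\infty$, with the following property. Each point of $X\setminus\Sigma$ has a neighborhood with holomorphic frames of $E_i$ in which $H_i$ and $H_i^{-1}$ are bounded in $W^{2,p}$.
\end{prop}

\begin{proof}
Take $H_i$ from Lemma \ref{lem:flow}, and let $\mu$ be the limit of the measures $(1+|F_{H_i}|^2)dV$. Let $\Sigma$ be the set of $x$ with $\mu(\overline B_\rho(x))\geq\epsilon_0\rho^{2n-4}$ for all $\rho\leq\rho_0$. It is closed, and it has finite $\Hm^{2n-4}$ measure by the Vitali covering lemma. Near any other point, Lemma \ref{lem:eps} and \cite{Uhlenbeck} give unitary frames in which the connection forms $A$ are bounded in $W^{1,p}$.

After a fixed rescaling, $a=A^{0,1}$ is uniformly small on the unit ball. Let $T$ be Henkin's homotopy operator, which is bounded in the sup norm. Since $\db a=-a\wedge a$, the gauge transformation $1-Ta$ replaces $a$ by a form of size $O(\|a\|_\infty^2)$. Iteration gives a solution of $\db g+ag=0$ uniformly close to $1$; this is Webster's proof of the integrability theorem. Interior estimates bound $g$ in $W^{2,p}$.
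\end{proof}

The transition functions between these frames are bounded together with their inverses. So they converge, and define a holomorphic bundle $E_\infty$ on $X\setminus\Sigma$. We call a sequence of holomorphic frames of $E_i$ \emph{convergent} if its coefficients converge locally uniformly to those of a frame of $E_\infty$. In a convergent frame, the connection forms of $H_i$ are locally bounded in $W^{1,p}$.

\section{Finite dimensional sequences}\label{sec:finite}

\subsection{Analytic dependence}
A \emph{system} is a collection of convergent sequences, each in its own complex Banach space.

\begin{defi}
For systems $\mathbf x,\mathbf y$, write $\mathbf y\prec\mathbf x$ if each member $y$ of $\mathbf y$ has the form
$$y_i=\Phi(t_i,x_i).$$
Here $x$ is a finite tuple of members of $\mathbf x$, $t_i$ is a convergent sequence in some $\C^d$, and $\Phi$ is holomorphic near $\lim(t_i,x_i)$. We call $\mathbf y$ \emph{finite dimensional} if $\mathbf y\prec\emptyset$.
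\end{defi}

This relation is transitive. A sequence $t_i\to0$ in $\C^d$ is \emph{generic} if every nonzero holomorphic germ at $0$ is nonzero at almost all $t_i$.

\begin{lem}\label{lem:calculus}
\begin{enumerate}
\item If $y\prec(Ky,\mathbf x)$ for a compact linear operator $K$, then $y\prec\mathbf x$.
\item If $y$ is finite dimensional, $\epsilon_i\in\C^*$, and $y_i/\epsilon_i$ is bounded, then $y_i/\epsilon_i$ converges in norm and is finite dimensional.
\item A finite dimensional sequence can be written as $\Phi(t_i)$ with $t_i$ generic.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The derivative of $y-\Phi(t,Ky,x)$ in $y$ is Fredholm. Project the equation to its range and apply the implicit function theorem. This expresses $y$ holomorphically in terms of $t$, $x$ and the projection of $y$ to the finite dimensional kernel.

(2) Write $y_i=\Phi(t_i)$ with $t_i\to0$. As $\lambda$ ranges over all continuous linear functionals, the functions $\lambda\circ\Phi$ generate an ideal sheaf $\mathcal J$. By the Noether property of coherent sheaves \cite[Ch.\ 5]{GR}, finitely many of them, $\phi_j=\lambda_j\circ\Phi$, generate $\mathcal J$ on a small polydisc $\Delta$. Fix a smaller polydisc $\Delta'$.

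Consider the Hilbert space of tuples $(f,a_j)$ with $f\in\mathcal J(\Delta)\cap L^2$, $a_j\in\cO(\Delta')\cap L^2$ and $f=\sum\phi_ja_j$ on $\Delta'$. By Theorem B it maps onto $\mathcal J(\Delta)\cap L^2$. So there are bounded linear operators $s_j$ with $f=\sum\phi_js_j(f)$. Extend them to $\cO(\Delta)\cap L^2$ by orthogonal projection. If $\Phi=\sum_\nu b_\nu t^\nu$, put $\Phi_j=\sum_\nu b_\nu s_j(t^\nu)$; this converges because $\Delta$ is small. Testing with functionals shows $\Phi=\sum\phi_j\Phi_j$. Therefore
$$y_i/\epsilon_i=\sum_j\lambda_j(y_i/\epsilon_i)\,\Phi_j(t_i).$$
The bounded scalars $\lambda_j(y_i/\epsilon_i)$ converge, and serve as new parameters.

(3) Choose a representation with $d$ minimal. Suppose almost all $t_i$ lie on a hypersurface germ. Lift them to a resolution of singularities, where they converge by properness. This lowers $d$, a contradiction.
\end{proof}

Let $f_i$ be holomorphic functions converging locally uniformly on a complex manifold $U$. Write $[f]_U$ for the system of restrictions $f_i|_V\in H^\infty(V)$, for open $V\Subset U$. Sums, products, Cauchy integrals, and inverses with invertible limit are holomorphic operations, so they respect $\prec$. We also use two rules without further comment.
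\begin{itemize}
\item \emph{The relation $[f]_U\prec\mathbf x$ is local on $U$.} Indeed, the Bergman space of a finite union $\bigcup V_a$ embeds as a closed subspace in the sum of the Bergman spaces of the $V_a$. Compose the given maps with the projection onto this subspace.
\item \emph{If $Z$ is thin, then $[f]_U\prec[f]_{U\setminus Z}$.} This is Cauchy's formula on small circles missing $Z$.
\end{itemize}

\subsection{Meromorphic sequences}
Meromorphic functions $f_i$ on $U$ \emph{converge meromorphically} if locally $f_i=Q_i/P_i$, where $P_i,Q_i$ are holomorphic and convergent, and $\lim P_i\not\equiv0$. They then converge as holomorphic functions off a thin set $Z$, and we put $[f]_U=[f]_{U\setminus Z}$. By the second rule, the choice of $Z$ does not matter. Vector valued functions are treated componentwise.

\begin{thm}\label{thm:finite}
Let $U$ be a complex manifold of dimension $n\geq2$, not necessarily connected, and let $U'\Subset U$ be open. If $f_i$ converges meromorphically on $U$ and $[f]_U\prec[f]_{U'}$, then $[f]_U$ is finite dimensional.
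\end{thm}

Without poles, this is Lemma \ref{lem:calculus}(1). The difficulty is that poles may disappear in the limit, as in $a_i(\xi)/(v-b_i(\xi))$ with $a_i\to0$. The position $b_i$ is then not a holomorphic function of the values away from the pole. We will recover the poles one scale at a time, by alternating rescaling with the Euclidean algorithm.

\subsection{Proof of Theorem \ref{thm:finite}}
We work with finite lists of \emph{pieces}. Each piece comes with its own pair of polydiscs $T'\Subset T$.
\begin{itemize}
\item A \emph{holomorphic piece} is a convergent sequence $x$ of holomorphic functions on $T$.
\item A \emph{polar piece of degree $k\geq1$} is a sequence $R=Q/P$ on $\C\times T$. Here $P(v,\xi)$ is monic of degree $k$ in $v$, $Q$ is a polynomial in $v$ of degree less than $k$, and the coefficients are holomorphic and converge on $T$.
\end{itemize}
For a polar piece, abbreviate $[R]_{\C\times T}$ to $[R]_T$. For a list $L$, let $[L]$ be the union of the systems over the polydiscs $T$, and $[L]'$ the union over the polydiscs $T'$. Call $L$ \emph{closed} if $[L]\prec[L]'$.

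Suppose that $L$ is closed and that a list $M$ satisfies
\begin{equation}\label{eqn:replace}
[M]\prec[L],\qquad[L]'\prec[M]'.
\end{equation}
Then $M$ is closed, and finite dimensionality of $[M]$ implies that of $[L]$.

\smallskip
\noindent\emph{Step 1: reduction to a list.}
Near a point of $\overline{U'}$, choose coordinates $(v,\xi)$ so that the zeros of the limiting denominator in $\{|v|\leq4\}\times\overline T$ lie in $|v|<1$. Weierstrass preparation and division give $f=x+R$, with $x$ holomorphic and $R$ a polar piece or zero.

On $|v|<3$, the function $x$ is a Cauchy integral of $f$ over $|v|=3$, and $R=f-x$. For $|v|>2$, $R$ is a Cauchy integral of $f$ over $|v|=2$. So both pieces are $\prec[f]_U$. Cover $\overline{U'}$ by finitely many sets $\{|v|<2\}\times T'$. As in \eqref{eqn:replace}, we get a closed list $L$ with $[f]_U\prec[L]$.

It remains to show that $[L]$ is finite dimensional for every closed list. Let $k$ bound the degrees. We use lexicographic induction on $(n_k,\dots,n_1)$, where $n_j$ is the number of polar pieces of degree $j$.

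\smallskip
\noindent\emph{Step 2: removing the holomorphic pieces.}
For each piece choose $T'\Subset T''\Subset T$. Restriction from $H^\infty(T'')$ to $H^\infty(T')$ is compact. By Lemma \ref{lem:calculus}(1), the tuple of holomorphic pieces on the sets $T''$ is $\prec$ the polar pieces over the sets $T'$. So deleting the holomorphic pieces satisfies \eqref{eqn:replace}. If all polar pieces vanish for almost all $i$, we are done.

\smallskip
\noindent\emph{Step 3: rescaling.}
Otherwise, we arrange that some polar piece has nonzero limit. Suppose all limits are zero. Let $\epsilon_i>0$ be the largest sup norm over $T''$ of a coefficient of a numerator $Q_i$ in the list. Then $\epsilon_i\to0$. By Montel's theorem, each $\widetilde R=R/\epsilon$ is a polar piece over $T''$.

Let $V\subset\C\times T''$ be open and relatively compact in $(\C\times T)\setminus\{P_\infty=0\}$. Then $R_i|_V=O(\epsilon_i)$. Since the list is closed,
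$$R_i|_V=\Phi(t_i,R_i'),$$
where $R'$ is a finite tuple of restrictions of the pieces to relatively compact subsets of the sets $(\C\times T')\setminus\{P_\infty=0\}$. The sequence $\widetilde R'=R'/\epsilon$ converges in norm. Write $\Phi(t,R')=\Phi(t,0)+\Phi_1(t,R')R'$, with $\Phi_1$ holomorphic and operator valued. Then
\begin{equation}\label{eqn:rescale}
\widetilde R_i|_V=\epsilon_i^{-1}\Phi(t_i,0)+\Phi_1(t_i,\epsilon_i\widetilde R_i')\,\widetilde R_i' .
\end{equation}
The first term on the right is bounded, because the other two are. By Lemma \ref{lem:calculus}(2), it converges and is finite dimensional. Taking $\epsilon_i$ as one more parameter, we see that the pieces $\widetilde R$, with polydiscs $T'\Subset T''$, form a closed list. Since $R=\epsilon\widetilde R$, it suffices to treat this list.

Now take $V=\{a<|v|<2a\}\times T''$ with $a$ large, for the piece which realizes $\epsilon_i$. From $Q=PR$ we get $\|\widetilde R_i|_V\|\geq1/C$. By \eqref{eqn:rescale}, this sequence converges \emph{in norm}. So the piece has nonzero limit.

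\smallskip
\noindent\emph{Step 4: lowering the degree.}
Let $R=Q/P$ be a piece of degree $k$ with $Q_\infty\not\equiv0$, and denote its polydiscs again by $T'\Subset T$. Let $l<k$ be the degree of $Q_\infty$ in $v$, and let $Z\subset T$ be the zero set of its leading coefficient. We claim that there are finitely many polydiscs $T_b'\Subset T_b\Subset T\setminus Z$ with
\begin{equation}\label{eqn:avoid}
[R]_{T'}\prec\bigcup_b[R]_{T_b'} .
\end{equation}

For $(\zeta,\xi)\in\C^*\times T$, interpolate $R_i(\cdot,\xi)$ at the roots of $P_\infty(\cdot,\xi)-\zeta$ by a polynomial of degree less than $k$. Its coefficients $R_i^{(j)}(\zeta,\xi)$ are given by Hermite's contour integral around these roots. They converge on $\C^*\times T$, and
$$R_i(v,\xi)=\sum_{j<k}v^jR_i^{(j)}(P_\infty(v,\xi),\xi).$$
So over any open subset of $T$, the systems of $R$ and of the $R^{(j)}$ are each $\prec$ the other. Each point of $\overline{T'}$ is the center of a disc in $T$ whose boundary misses $Z$. Apply Cauchy's formula in $\xi$ to $R^{(j)}$ on small translates of finitely many such discs, and cover their boundaries by the $T_b'$. This proves \eqref{eqn:avoid}.

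Over $\overline{T_b}$, the roots of $P_\infty$ and $Q_\infty$ lie in some disc $|v|<a$. Apply Step 1 to $1/R=P/Q$, with all radii multiplied by $a$. We get
$$1/R=x_b+R_b,$$
where $x_b$ is a holomorphic piece, and $R_b$ is a polar piece of degree $l$ (zero if $l=0$). Both are $\prec[R]_T$. Conversely, $R=(x_b+R_b)^{-1}$ off a thin subset of $\{|v|<2a\}\times T_b'$, and a Cauchy integral then gives $R$ for $|v|>3a/2$.

By \eqref{eqn:avoid}, replacing $R$ by the pieces $x_b,R_b$ satisfies \eqref{eqn:replace}. We have traded one polar piece for finitely many of lower degree, and the induction is complete. \qed

\section{Birkhoff frames}\label{sec:birkhoff}

Throughout this section, $E_i$, $\Sigma$ and $E_\infty$ are as in Proposition \ref{prop:compact}.

\subsection{Persistence of frames}

\begin{lem}\label{lem:persist}
Let $W\subset\C^n$ be bounded and pseudoconvex, and let finitely many balls $V_a$ cover $\overline W$. Let $c_\infty$ be a holomorphic $GL_r$ cocycle on slightly larger balls, whose bundle has a frame $e$ near $\overline W$. Then there is a holomorphic map $c\mapsto e(c)$, from a neighborhood of $c_\infty$ in $\bigoplus H^\infty(V_a\cap V_b)^{r\times r}$ to $\bigoplus(\cO\cap L^2)(V_a\cap W)^{r\times r}$, such that:
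\begin{enumerate}
\item $e(c_\infty)=e$;
\item if $c$ is a cocycle, the columns of $e(c)$ are sections over $W$ of the bundle defined by $c$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C^q$ be the Hilbert space of $\C^r$-valued holomorphic $L^2$ cochains on the cover $\{V_a\cap W\}$. The twisted \v Cech operators $\delta_c:C^q\to C^{q+1}$ depend affinely on $c$. In the frame $e$, the operator $\delta_{c_\infty}$ is the usual differential. All intersections are bounded and pseudoconvex. So H\"ormander's $L^2$ solution of $\db$ \cite[Thm.\ 4.4.2]{Hormander} and a smooth partition of unity near $\overline W$ show that this complex is exact in positive degrees.

Let $\Pi$ be the orthogonal projection of $C^1$ onto $Z=\delta_{c_\infty}C^0$, and let $\rho:Z\to C^0$ be a bounded right inverse of $\delta_{c_\infty}$. Put
$$e(c)=e-\rho(\Pi\delta_c\rho)^{-1}\Pi\delta_ce .$$
Each column of $\delta_ce(c)$ lies in $Z^\perp$. If $c$ is a cocycle, it is also killed by $\delta_c$. But $\delta_{c_\infty}$ is injective with closed range on $Z^\perp$, so $\delta_c$ is injective there for $c$ near $c_\infty$. Hence $\delta_ce(c)=0$.
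\end{proof}

\subsection{Construction of the frames}
Since $\Hm^{2n-2}(\Sigma)=0$, almost every complex line through a point of a chart meets $\Sigma$ at most in that point. So every point of $X$ is the center of coordinates $(z,y)\in\C\times\C^{n-1}$, defined near $\{|z|\leq4,|y|\leq6\}$, such that the closure of the collar
$$N^+=\{1/2<|z|<4,\ |y|<6\}$$
misses $\Sigma$. Here $|y|$ is the maximum norm. Put
$$N=\{1<|z|<3,\ |y|<5\},\quad U=\{|z|,|y|<2\},\quad U'=\{|z|,|y|<1\}.$$
Fix finitely many such charts, indexed by $\beta$, with $X=\bigcup U_\beta'$. By the Oka-Grauert principle, $E_\infty$ has a frame $e_{\beta,\infty}$ near $\overline{N_\beta^+}$. By Lemma \ref{lem:persist}, there are frames $e^0_{\beta,i}$ converging to it on $N_\beta^+$.

Let $\alpha=(\beta,\ell,\gamma)$, where $\ell\in\C^{n-1}$ has $|\ell|<1/4$, and $\gamma(z)$ is an invertible holomorphic matrix near $1\leq|z|\leq3$. Write $U_\alpha=U_\beta$ and $U'_\alpha=U'_\beta$, and set
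$$w=\pi_\alpha(z,y)=y-\ell z,\qquad\Delta=\{|w|<3\}.$$
Let $e$ be a frame of $E_i$ on $N_\beta$. In the coordinates $(z,w)$, use the frame $e\gamma$ to glue $E_i$ on $|z|<3$ to the trivial bundle on $1<|z|\leq\infty$. This gives a bundle $\widehat E_i$ on $\PP^1\times\Delta$. If $\widehat E_i$ is trivial on $\PP^1\times\{w\}$, it has a unique frame on that line which is standard at $z=\infty$. We call this the \emph{Birkhoff frame} $\sigma_{\alpha,i}$.

Make the same construction with $E_\infty$ and $e_{\beta,\infty}$, over the complement of the thin set $\pi_\alpha(\Sigma\cap\{|z|\leq3\})$. We allow only those $\alpha$ for which $\widehat E_\infty$ is trivial on at least one line. Then $\widehat E_\infty$ is defined and trivial on the lines over the complement of a thin set $S_\alpha\subset\Delta$. Put $G_\alpha=U'_\alpha\setminus\pi_\alpha^{-1}(S_\alpha)$.

Every $x\in X\setminus\Sigma$ lies in some $G_\alpha$. Indeed, choose $\beta$ with $x\in U'_\beta$, and then $\ell$ so that the closed disc $\{|z|\leq3,\ w=w(x)\}$ misses $\Sigma$. Finally choose $\gamma$ so that $e_{\beta,\infty}\gamma$ extends to a frame of $E_\infty$ on that disc. We may therefore fix a finite set of indices $\alpha$ such that:
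\begin{enumerate}
\item[(a)] the $G_\alpha$ cover all the closed collars $\overline{N_\beta^+}$;
\item[(b)] each chart $\beta$ has $n$ indices whose directions $(1,\ell)$ are linearly independent.
\end{enumerate}

We will need a formula for $\sigma_\alpha$. Let $\Delta'\Subset\Delta\setminus S_\alpha$ be a small polydisc, and let $f$ be a convergent frame near the closure of the tube $\{|z|<5/2\}\times\Delta'$. Such frames exist by Lemma \ref{lem:persist}. On $3/2<|z|<5/2$, put $m=(e\gamma)^{-1}f$. Let $\Pi_+$ be the bounded projection onto the part of the Laurent series with exponents $\geq0$. Then $\sigma_\alpha=fb$, where $b$ is holomorphic on the tube and $T_mb:=\Pi_+(mb)=I$.

The limit has a factorization $m_\infty=m_-m_+$, with $m_+$ invertible for $|z|\leq5/2$ and $m_-$ invertible for $3/2\leq|z|\leq\infty$. So $T_{m_\infty}$ is invertible on bounded holomorphic functions, with inverse $m_+^{-1}\Pi_+m_-^{-1}$. Thus for $m$ near $m_\infty$, the Birkhoff frame exists and
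\begin{equation}\label{eqn:toeplitz}
\sigma_\alpha=f\,T_m^{-1}I .
\end{equation}

\subsection{Gauge fixing}
The collar frames can be changed by arbitrary holomorphic matrices tending to $I$. We now remove this freedom up to finitely many parameters. Using (a), cover each $\overline{N_\beta^+}$ by finitely many coordinate balls $V_a\Subset G_{\alpha(a)}$.

\begin{lem}\label{lem:gauge}
There are frames $e_{\beta,i}\to e_{\beta,\infty}$ on $N_\beta$ with the following property. Let $c_i$ be the cocycle of the resulting Birkhoff frames $\sigma_{\alpha(a),i}$ on the balls $V_a$. Then the matrices of $e_{\beta,i}$ in these frames form a system $\prec c$.
\end{lem}

\begin{proof}
Let $\mathfrak B=\bigoplus_\beta H^\infty(N_\beta)^{r\times r}$. For $u\in\mathfrak B$ near $I$, form the Birkhoff frames from the collar frames $e_i^0u$, and let $c_i(u)$ be their cocycle on the $V_a$. By \eqref{eqn:toeplitz}, $c_i(u)$ is holomorphic in $u$ on a fixed ball, and converges there uniformly to $c_\infty(u)$.

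Apply Lemma \ref{lem:persist} on each $N_\beta^+$, with base cocycle $c_\infty(I)$ and frame $e_{\beta,\infty}$. It turns $c_i(u)$ into frames of $E_i$ on the $N_\beta$, which we write as $e_i^0\Psi_i(u)$. The maps $\Psi_i$ are holomorphic with values in $\mathfrak B$. They converge uniformly near $I$ to a map $\Psi_\infty$ with $\Psi_\infty(I)=I$. Moreover, $\Psi_\infty$ factors through the restriction of $u$ to $\{3/2<|z|<5/2,\ |y|<4\}\Subset N_\beta$. So its derivative at $I$ is compact.

Let $L$ be a finite dimensional complement of the range of $1-D\Psi_\infty(I)$. Consider
$$\Gamma_i:\mathfrak B\times L\to\mathfrak B,\qquad\Gamma_i(u,l)=u-\Psi_i(u)(I+l).$$
The limit map vanishes at $(I,0)$, and its derivative there is surjective with finite dimensional kernel. The derivatives of $\Gamma_i$ converge by Cauchy's estimates. The contraction principle on a complement of the kernel gives zeros $(u_i,l_i)\to(I,0)$ of $\Gamma_i$. Take $e_i=e_i^0u_i$. In the notation of Lemma \ref{lem:persist}, its matrices are $e(c_i)(I+l_i)$.
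\end{proof}

From now on, $\sigma_{\alpha,i}$ is formed from these collar frames. It is convergent over $\Delta\setminus S_\alpha$. Let $D_{\alpha,i}\subset\Delta$ be the set of \emph{jumping lines}, those on which $\widehat E_i$ is nontrivial.

\subsection{Control of the poles}

\begin{lem}\label{lem:poles}
Let $(v,\xi)$ be affine coordinates on $\Delta$, and let $B=\{|v|<\delta\}\times T\Subset\Delta$ be a polydisc such that $\{|v|=\delta\}\times\overline T$ misses $S_\alpha$. Then there is a convergent sequence of monic polynomials $P_i(v,\xi)$, of a fixed degree $k$, with zero set $D_{\alpha,i}\cap B$. Both $P_i\sigma_{\alpha,i}$ and $P_i\sigma_{\alpha,i}^{-1}$ are holomorphic over $B$.
\end{lem}

\begin{proof}
Let $\pi:\PP^1\times\Delta\to\Delta$ be the projection. The bundle $\widehat E_i$ is trivial on some line, so $\widehat E_i(-1)$ has Euler characteristic zero on every line. Locally on $\Delta$, its derived direct image is represented by a square holomorphic matrix $\mu:\cO^s\to\cO^s$. The divisor of $\det\mu$ is well defined and has support $D_{\alpha,i}$. It misses a fixed neighborhood of $\{|v|=\delta\}\times\overline T$. So on $B$ it is the divisor of a monic polynomial $P_i$, of some degree $k_i$.

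Evaluation at $z=\infty$ gives an exact sequence
$$0\to\pi_*\widehat E_i\to\cO^r\to R^1\pi_*\widehat E_i(-1)=\operatorname{coker}\mu .$$
Since $\det\mu$ kills $\operatorname{coker}\mu$, the sections $P_i\sigma_{\alpha,i}$ are holomorphic. By relative duality, the transpose of $\mu$ plays the same role for the dual bundle. This gives the statement for $\sigma_{\alpha,i}^{-1}$.

The roots of $P_i$ are bounded, so it remains to bound $k_i$. Fix $\xi$. Use the frame $\sigma_{\alpha,i}$ near $|v|=\delta$ to extend $\widehat E_i$ trivially from $\PP^1\times\{|v|<\delta\}$ to $\PP^1\times\PP^1$. The extension is trivial on a line of each ruling, so $c_1=0$. By the Leray spectral sequence and Riemann-Roch,
$$k_i=-\chi\big(\widehat E_i(-1,0)\big)=c_2(\widehat E_i).$$

To estimate this, start with the Chern connection of $H_i$. Multiply its connection form in the frame $e_{\beta,i}\gamma$ by a cutoff in $|z|$ near $|z|=2$, so that it extends over $z=\infty$. Then multiply its form in the frame $\sigma_{\alpha,i}$ by a cutoff near $|v|=\delta$. The frames are convergent where the cutoffs vary, so the forms are bounded there in $W^{1,p}$. Average the Chern-Weil formula over $\xi\in T$. This gives $k_i\leq C\|F_{H_i}\|_{L^2}^2+C$.
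\end{proof}

\subsection{Finite dimensionality of the cocycle}
Let $g_{\alpha\alpha'}=\sigma_\alpha^{-1}\sigma_{\alpha'}$. We regard $g$ as a single sequence of meromorphic functions on
$$\mathbf U=\bigsqcup_{\alpha,\alpha'}U_\alpha\cap U_{\alpha'}\ \Supset\ \mathbf U'=\bigsqcup_{\alpha,\alpha'}U'_\alpha\cap U'_{\alpha'} .$$

\begin{prop}\label{prop:cocycle}
The sequence $g$ converges meromorphically, and $[g]_{\mathbf U}$ is finite dimensional. So is the system of the matrices $(e_\beta^{-1}\sigma_\alpha)^{\pm1}$ on $\{3/2<|z|<5/2\}\times(\Delta\setminus S_\alpha)$.
\end{prop}

\begin{proof}
Every point of $\Delta$ lies in a polydisc as in Lemma \ref{lem:poles}. Locally, $P_{\alpha,i}P_{\alpha',i}\,g_{\alpha\alpha',i}$ is holomorphic and converges off a thin set, hence everywhere. So $g$ converges meromorphically.

Let $Y_\alpha$ be the limit of the hypersurfaces $\pi_\alpha^{-1}(D_{\alpha,i})$. It is locally the zero set of $\lim P_{\alpha,i}$. The $g_i$ form a convergent sequence of holomorphic cocycles for $E_i$ on the cover $\{U'_\alpha\setminus Y_\alpha\}$ of an open set $X^\circ$. This set contains every $G_\alpha$.

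Each component of $Y_\alpha$ is tangent to the direction $(1,\ell)$. By (b), the $Y_\alpha$ belonging to one chart have no common component. So $X\setminus X^\circ$ lies in a finite union of analytic subsets of the charts, each of codimension at least two. Its projection under any $\pi_\alpha$ is therefore thin.

Call a sequence of frames over an open subset of $X^\circ$ \emph{controlled} if its matrices in the frames $\sigma_\alpha|_{U'_\alpha\setminus Y_\alpha}$ have invertible limits and are $\prec[g]_{\mathbf U'}$. The transition matrix between two controlled frames is again $\prec[g]_{\mathbf U'}$. Off $\Sigma$, a controlled frame is convergent, because this holds off a thin set. By Lemma \ref{lem:gauge}, the collar frames are controlled.

Fix $\alpha$. For $w$ outside a thin set containing $S_\alpha$, the closed disc $\{|z|\leq3\}\times\{w\}$ lies in $X^\circ$. Lemma \ref{lem:persist}, applied to the cocycle $g$, gives a controlled frame $f$ on a tube around this disc. By \eqref{eqn:toeplitz}, $\sigma_\alpha$ is controlled on the part $|z|<5/2$ of the tube. Thus $\sigma_\alpha$ is controlled off a thin subset of $\{|z|<5/2\}\times\Delta\supset U_\alpha$.

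It follows that $[g]_{\mathbf U}\prec[g]_{\mathbf U'}$, and likewise for $(e_\beta^{-1}\sigma_\alpha)^{\pm1}$. Theorem \ref{thm:finite} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{From energy to families}
Suppose that $\YM$ is bounded on $\mathscr S$, but that $\mathscr S$ is not bounded. Finite unions of bounded sets are bounded. So there is an ultrafilter on $\mathscr S$ which contains no bounded set. Regard $\mathscr S$ as a sequence $E_i$ and apply Section \ref{sec:birkhoff}. We will construct a relatively compact family containing almost all $E_i$, which is a contradiction.

The polynomials $P_i$ have not been shown to be finite dimensional, so we first replace them. The argument is that of Kronecker's rationality criterion.

\begin{lem}\label{lem:denominator}
In Lemma \ref{lem:poles}, there is a finite dimensional sequence $\tau_i\in H^\infty(B)$ with nonzero limit such that $\tau_i\sigma_{\alpha,i}^{\pm1}$ are holomorphic over $B$.
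\end{lem}

\begin{proof}
We look for $\tau=\sum_{l\leq k}a_l(\xi)v^l$. Each component of $\pi_\alpha^{-1}(D_{\alpha,i}\cap B)$ meets $3/2<|z|<5/2$. So $\tau$ clears the poles if and only if
\begin{equation}\label{eqn:hankel}
\sum_{l=0}^ka_l(\xi)\oint_{|v|=\delta}v^{j+l}\,(e_{\beta,i}^{-1}\sigma_{\alpha,i})^{\pm1}(z,v,\xi)\,dv=0
\end{equation}
for all $j\geq0$ and all $z$ with $|z|=2$.

By Proposition \ref{prop:cocycle} and Lemma \ref{lem:calculus}(3), the coefficients of this linear system are the values of holomorphic functions on $T\times S$ at a generic sequence $t_i$ in a polydisc $S$. For $t=t_i$, the system has the nonzero solution $P_i$. So all minors of size $k+1$ vanish at almost all $t_i$, and hence identically. Cramer's rule gives a nonzero solution $a(\xi,t)$ which is holomorphic and bounded on $T\times S$. By genericity, $a(\cdot,t_i)\neq0$. Divide by its norm and apply Lemma \ref{lem:calculus}(2).
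\end{proof}

Cover $X$ by finitely many small open sets $V_\kappa$, each relatively compact in some $U_\beta$. We may assume that near $\overline{V_\kappa}$, each of the $n$ frames from (b) has a denominator given by Lemma \ref{lem:denominator}. Index these frames and denominators by $a=(\kappa,j)$, $1\leq j\leq n$.

The matrices $M_{ab}=\tau_a\tau_b\,\sigma_a^{-1}\sigma_b$ are holomorphic. They are convergent and finite dimensional off a thin set, hence everywhere. By Lemma \ref{lem:calculus}(3), all the $\tau_a$ and $M_{ab}$ are values of holomorphic families over a polydisc $S$ at a generic sequence $t_i\to0$. We keep the same letters for these families. Each $\tau_a(\cdot,t)$ is a function of the corresponding coordinate $w$ alone, and after shrinking $S$ it is never identically zero. The identities
$$M_{aa}=\tau_a^2I,\qquad M_{ab}M_{bc}=\tau_b^2M_{ac}$$
hold at almost all $t_i$, hence on $S$. So $M_{ab}/\tau_a\tau_b$ is the cocycle of a vector bundle $\mathcal V$ on the union of the sets $\{\tau_a\neq0\}\subset V_\kappa\times S$. Over $t_i$ it agrees with $E_i$.

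Let $Z_\kappa\subset V_\kappa\times S$ be the common zero set of the $\tau_{(\kappa,j)}$. By (b), it has codimension at least two in every fiber over $S$. Fix $a=(\kappa,1)$. The columns of the matrices $M_{ab}/\tau_a$, for $b=(\kappa,j)$, generate a coherent sheaf of meromorphic vectors on $V_\kappa\times S$. They represent the sections $\tau_b\sigma_b$, so this sheaf equals $\mathcal V$ off $Z_\kappa$. Reflexive extensions across codimension two are unique. Hence the double duals of these local sheaves glue to a reflexive sheaf $\F$ on $X\times S$. Its fiber $\F_{t_i}$ is isomorphic to $E_i$ outside codimension two.

A coherent sheaf on a manifold is reflexive exactly when, for each $q\geq1$, the set where its homological dimension is at least $q$ has codimension at least $q+2$. Since $X$ is compact, there is a proper analytic subset of $S$ off which $\F$ is flat \cite{Frisch} and these codimension bounds persist in the fibers. Flatness implies that homological dimension is unchanged on restriction to a fiber. So these fibers are reflexive. By genericity, $\F_{t_i}\cong E_i$ for almost all $i$. This is the desired contradiction.

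\subsection{From families to energy}
Suppose now that $\mathscr S$ is bounded but contains bundles $E_i=\E_{t_i}$ with $\YM(E_i)\to\infty$. The parameters $t_i$ converge. As in Lemma \ref{lem:calculus}(3), we may assume that $S$ is a polydisc and $t_i\to0$ is generic. Then $\E$ has rank $r$, and so it is locally free along $X\times\{t_i\}$.

We first remove degenerations along divisors of $X$. Choose finitely many local presentations of $\E$ near $X\times\{0\}$. Their duals give exact sequences
$$0\to\E^*\to\cO^m\to\mathcal I\to0 .$$
We use the local flattening theorem \cite{HLT}. Given a coherent sheaf near a compact subset of the fiber over $0$, it provides finitely many compositions of local blowups $S_\nu\to S$ with two properties. Compact subsets of the $S_\nu$ together cover a neighborhood of $0$, and the strict transforms of the sheaf are flat at the points over the given compact set. (The statement for a sheaf $\mathcal I$ follows from the one for morphisms by using the square zero extension $\cO\oplus\mathcal I$.)

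Apply this to the disjoint union of the sheaves $\mathcal I$. Resolve the singularities of the new base, and lift $t_i$ to a convergent sequence. We keep the notation $S$, $\E$ and $t_i\to0$ for the new base and the pullback, and put $\G=\E^*$.

The kernel of the map from $\cO^m$ to the flat transform of $\mathcal I$ is $\G$. Indeed, the two agree off the exceptional set in $S$, and neither quotient of $\cO^m$ has sections supported over that set. So $\G$ is flat along $X\times\{0\}$, and $\G_0$ embeds locally in $\cO_X^m$. Hence $\G$ is locally free along $(X\setminus Z)\times\{0\}$, for an analytic set $Z$ of codimension at least two. Also $\G_{t_i}=E_i^*$.

Local generators of $\G$ embed $E_i$ as a subbundle of a trivial bundle. Patch the induced metrics by a fixed partition of unity on $X$ to get metrics $h_i$. Two sets of generators are related by matrices holomorphic in $(x,t)$. So near each $x\in X$, the metric $h_i$ is induced from a smoothly convergent sequence of metrics on one of the trivial bundles.

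Let $f_j$ be the $r$-fold exterior products of the generators, in a local frame of $\det\G$. They are the Pl\"ucker coordinates of the subbundle. Put
$$\varphi_i=\log\sum_j|f_j(\cdot,t_i)|^2,\qquad\theta_i=\omega_e+\sqrt{-1}\,\partial\db\varphi_i ,$$
with $\omega_e$ Euclidean. The $\varphi_i$ are smooth and plurisubharmonic, and they converge smoothly off $Z$. By the Gauss-Codazzi equation, $F_{h_i}$ is bounded when measured with the metric $\theta_i$. Therefore
\begin{equation}\label{eqn:gauss}
|\Lambda F_{h_i}|\leq C(1+\Delta_e\varphi_i),\qquad|\tr(F_{h_i}\wedge F_{h_i})\wedge\Omega|\leq C\,\theta_i^2\wedge\omega_e^{n-2}.
\end{equation}

The remaining estimate is standard in pluripotential theory (cf.\ \cite[Ch.\ III]{Demailly}). Choose linear coordinates at $x$ so that every coordinate $2$-plane meets $Z$ near $x$ at most in $x$. Let $D=\{\rho<0\}$, with $\rho=|z|^2-\delta^2$, be a small ball in such a plane or in a nearby parallel plane. The $\varphi_i$ are uniformly bounded in $C^2$ near $\partial D$. Stokes' theorem gives $\int_D\theta_i^2\leq C$, and
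$$
\int_D\sqrt{-1}\,\partial\varphi_i\wedge\db\varphi_i\wedge\sqrt{-1}\,\partial\db\rho=-\int_D\rho\,(\sqrt{-1}\,\partial\db\varphi_i)^2+O(1)\leq C .
$$
By Fubini's theorem, $\theta_i^2\wedge\omega_e^{n-2}$ and $|\nabla\varphi_i|^2$ have bounded integrals near $x$. In particular, $\Delta_e\varphi_i\geq0$ is bounded there in $W^{-1,2}$.

By \eqref{eqn:gauss} and a partition of unity, the $h_i$ satisfy the hypotheses of Lemma \ref{lem:flow} with a uniform constant. So $\YM(E_i)$ is bounded. This contradiction completes the proof of Theorem \ref{thm:main}. \qed

\subsection{Proof of Corollary \ref{cor:finite}}
Let $\E$ on $X\times S$ and $K\subset S$ be given by Theorem \ref{thm:main}. Only finitely many irreducible components of $S$ meet $K$. Each has a connected dense Zariski open subset over which $\E$ is flat, the numbers $h^q(\E_t)$ are constant, and either all fibers or none are locally free. In the first case the fibers are smoothly isomorphic. Induction on $\dim S$ gives (1) and (2).

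The sheaf $(f\times\mathrm{id})^*\E$ shows that the bundles $f^*E$ form a bounded set. Theorem \ref{thm:main}, applied on $Y$, gives (3). \qed

\section{Semistable bundles over Gauduchon manifolds}\label{sec:semistable}

We prove the three parts of Theorem \ref{thm:semistable} in turn.

\subsection{Tamed metrics}
By the theorem of Nie and Zhang \cite{NZ}, a semistable bundle on a compact Gauduchon manifold has metrics for which $i\Lambda F$ is arbitrarily close, in the sup norm, to the constant determined by the slope. So we can choose $h$ with $|\Lambda F_h|\leq C(r,c)$. Apply the taming condition to the primitive part of $F_h$, as in \cite[Sec.\ 7.2]{CW}. This gives
$$|F_h|^2\,dV\leq C_1\tr(F_h\wedge F_h)\wedge\Omega_0+C_2|\Lambda F_h|^2\,dV .$$
Since $\partial\db\Omega_0=0$, the first term on the right integrates to $-8\pi^2C_1\int_X\ch_2(E)\wedge\Omega_0$, independently of $h$. So $\YM(E)$ is bounded, and Theorem \ref{thm:main} gives (1).

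\subsection{Surfaces}
Let $F$ be a semistable torsion free sheaf on a surface, and let $l$ be the length of $F^{**}/F$. Then $F^{**}$ is a semistable bundle of the same degree, and $\ch_2(F^{**})=\ch_2(F)+l$. By (1), the bundles $F^{**}$ form a bounded set. By Corollary \ref{cor:finite}, $l$ is bounded.

The sheaf $F$ arises from $F^{**}$ by taking, $l$ times, the kernel of a surjection onto a skyscraper sheaf $\C_x$. This operation preserves boundedness. Indeed, for a family $\E$, such surjections are parametrized by $\PP(\E)$, which is proper over $S$. The universal quotient is flat over $\PP(\E)$, so its kernel has the required fibers. This proves (2).

\subsection{The Iwasawa manifold}
Let $X$ be the Iwasawa threefold. It is an elliptic fiber bundle $\pi:X\to A$ over $A=(\C/\mathbb Z[i])^2$. It has a holomorphic coframe $\phi_1,\phi_2,\phi_3$, where $\phi_1,\phi_2$ come from $A$ and $d\phi_3=-\phi_1\wedge\phi_2$. The metric $\omega=i\sum\phi_j\wedge\bar\phi_j$ is balanced, and
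$$\partial\db(\phi_3\wedge\bar\phi_3)=-\phi_1\wedge\phi_2\wedge\bar\phi_1\wedge\bar\phi_2 .$$
So the class of a point of $A$ pulls back to zero in Bott-Chern cohomology, and to a torsion class in integral cohomology.

For every large $k$ there is a stable rank two bundle $V_k$ on $A$ with trivial determinant and $c_2=k$ \cite[Sec.\ 5.1]{HL}. Its irreducible Hermitian-Yang-Mills connection \cite{Donaldson} pulls back to an irreducible Hermitian-Yang-Mills connection for $\omega$. So $\pi^*V_k$ is stable. Its Bott-Chern classes vanish, and so do its integral Chern classes when $k$ is a multiple of a fixed integer. On the other hand, the Leray spectral sequence and Riemann-Roch give
$$h^1(X,\pi^*V_k)\geq h^1(A,V_k)\geq-\chi(V_k)=k .$$
By the proof of Corollary \ref{cor:finite}, these bundles do not form a bounded set. For $n>3$, the same argument applies to the product of $X$ with a complex torus. This proves (3). \qed

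\end{document}
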